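\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{cite}
\usepackage{hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Fm}{\mathcal F_m^2}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{\Large\bf Sarason's Toeplitz Product Problem for Matrix Symbols on Fock Spaces via Wronskians}
\author{Claude}
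\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{14cm}\small
\noindent{\bf Abstract}\quad
We solve Sarason's Toeplitz product problem for matrix-valued entire symbols on the Fock spaces over \(\C^n\) with weight \(\e^{-|z|^{2m}}\), for all \(n\ge1\), all real \(m\ge1\), and matrices of any size. The product \(T_FT_{G^*}\) is bounded if and only if the matrix form of Sarason's condition holds. After redundant columns are removed, this happens exactly when \(FG^*\) is bounded and both symbols grow at most like \(\e^{C|z|^m}\). We also characterize compactness, and we apply the results to finite sums of Toeplitz products and to the quaternionic Fock space. The proof uses Wronskians to attach to each symbol a linear differential system with rational coefficients. This system shows exactly when the exponential rigidity of the scalar theory survives. For products of rank \(N\ge2\), boundedness forces exponential symbols if and only if \(m<1+1/N\). From this threshold on there are nonzero compact products on the plane, which have no scalar counterpart.
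\end{minipage}
\end{center}

\section{Introduction}

A product of two unbounded Toeplitz operators may be bounded. Sarason \cite{Sarason} asked for a description of the pairs of analytic functions \(f,g\) for which
\[
T_fT_{\overline g}
\]
is bounded on the Hardy space or on the Bergman space. The criterion he proposed, now called Sarason's condition, is
\[
\sup_z\widetilde{|f|^2}(z)\,\widetilde{|g|^2}(z)<\infty,
\]
where the tilde denotes the Berezin transform. We refer to \cite{Virtanen} for a survey.

On the unit disk the problem belongs to the theory of two-weight inequalities. Sarason's condition is necessary, and it becomes sufficient when the exponent \(2\) is replaced by \(2+\varepsilon\); see \cite{Zheng,SZ}. The condition itself is not sufficient. Counterexamples were found by Nazarov \cite{Nazarov} for the Hardy space and by Aleman, Pott and Reguera \cite{APR} for the Bergman space.

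On Fock spaces, Liouville's theorem leads to a much more rigid answer. For the Gaussian weight, Cho, Park and Zhu \cite{CPZ} proved that a nonzero product \(T_fT_{\overline g}\) is bounded exactly when
\begin{equation}\label{eq:scalar}
f=\e^{p},\qquad g=c\,\e^{-p},
\end{equation}
with \(p\) affine; see also Isralowitz \cite{Isralowitz}. Bommier-Hato, Youssfi and Zhu \cite{BYZ} treated the weights \(\e^{-|z|^{2m}}\), \(m\ge1\), on the plane. They showed that boundedness is equivalent to Sarason's condition, and to \eqref{eq:scalar} with \(p\) a polynomial of degree at most \(m\). Casseli \cite{Casseli} obtained related results on polyanalytic Fock spaces. Since \(|f\overline g|\) is constant in \eqref{eq:scalar}, none of these products is compact.

The problem has a natural version for matrix-valued symbols \(F,G\), where one studies \(T_FT_{G^*}\) on spaces of vector-valued functions. When \(F\) and \(G\) are rows, this operator is a finite sum
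\[
T_{f_1}T_{\overline{g_1}}+\dots+T_{f_N}T_{\overline{g_N}} .
\]
On the Bergman space, Kerr \cite{Kerr} proved that a trace form of Sarason's condition is necessary for boundedness, and he gave a stronger condition that is sufficient. We know of no characterization for matrix symbols on a Fock space, even for the Gaussian weight.

The scalar results on Fock spaces start from the identity \(|f\overline g|=|fg|\). It turns the boundedness of the Berezin transform of the product into the boundedness of an entire function. No such identity is available for \(FG^*\), and a sum of Toeplitz products can be bounded through cancellation between unbounded terms.

In this paper we solve the problem for matrix symbols. Fix an integer \(n\ge1\) and a real number \(m\ge1\). Let \(\Fm\) be the space of entire functions on \(\C^n\) that are square integrable with respect to
\[
\mathrm d\mu(z):=\e^{-|z|^{2m}}\dd v(z),
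\]
where \(v\) is Lebesgue measure, and let \(k_z\) be its normalized reproducing kernel. Let \(F\) and \(G\) be matrices of sizes \(d\times N\) and \(d'\times N\) with entries in \(\Fm\). The product \(T_FT_{G^*}\) depends only on
\[
\Psi(z,w):=F(z)G(w)^* .
\]
We call the pair \((F,G)\) \emph{reduced, of rank \(N\)}, if the columns of \(F\) are linearly independent over \(\C\) and so are those of \(G\). Every nonzero \(\Psi\) comes from a reduced pair; see Lemma~\ref{lem:reduced}. Using the Hilbert--Schmidt norm for matrices, define
\begin{equation}\label{eq:S}
\mathcal S_{F,G}(z):=\int_{\C^n}\int_{\C^n}\|\Psi(\zeta,\eta)\|^2\,|k_z(\zeta)|^2|k_z(\eta)|^2\dd\mu(\zeta)\dd\mu(\eta).
\end{equation}
This equals \(\tr\bigl(\widetilde{F^*F}(z)\,\widetilde{G^*G}(z)\bigr)\) whenever the two Berezin transforms exist. For scalar symbols it is the quantity in Sarason's condition.

\begin{theorem}\label{thm:bounded}
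Let \((F,G)\) be a reduced pair with entries in \(\Fm\). The following assertions are equivalent:
\begin{enumerate}[(i)]
\item \(T_FT_{G^*}:\Fm\otimes\C^{d'}\to\Fm\otimes\C^d\) is bounded;
\item \(\sup_{z\in\C^n}\mathcal S_{F,G}(z)<\infty\);
\item \(\sup_{z\in\C^n}\|F(z)G(z)^*\|<\infty\), and there is \(C>0\) such that
\begin{equation}\label{eq:growth}
\|F(z)\|+\|G(z)\|\le C\e^{C|z|^m},\qquad z\in\C^n .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:compact}
Let \((F,G)\) be a reduced pair with entries in \(\Fm\). The following assertions are equivalent:
\begin{enumerate}[(i)]
\item \(T_FT_{G^*}\) is compact;
\item \(\mathcal S_{F,G}(z)\to0\) as \(|z|\to\infty\);
\item \(F(z)G(z)^*\to0\) as \(|z|\to\infty\), and \eqref{eq:growth} holds.
\end{enumerate}
\end{theorem}

In both theorems, (i) and (ii) depend only on \(\Psi\). They are therefore equivalent for all pairs, reduced or not.

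The central step is the proof of \eqref{eq:growth}. Functions in \(\Fm\) may have order \(2m\), and a bound on \(\Psi\) near the diagonal says nothing directly about either factor. We consider all square matrices formed from derivatives of the rows of \(F\), and likewise for \(G\). Their determinants are scalar functions, so Liouville's theorem applies to products of two of them. By choosing a Wronskian that is almost extremal for a weighted degree, we obtain a differential system whose rational coefficients have controlled growth at infinity.

Because the degrees of these coefficients are integers, the system gives more than \eqref{eq:growth}. Put
\[
m_N:=\max\{j/k:\ j,k\in\mathbb Z,\ 1\le k\le N,\ j/k\le m\}.
\]
Thus \(m_1=\lfloor m\rfloor\), and \(m_N=1\) exactly when \(m<1+1/N\). We say that \((F,G)\) is an \emph{exponential pair} if
\begin{equation}\label{eq:exponential}
F=U\Lambda S,\qquad G=V\Lambda^{-1}(S^*)^{-1},\qquad \Lambda=\diag(\e^{p_1},\dots,\e^{p_N}),
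\end{equation}
where \(U,V,S\) are constant matrices, \(S\) is invertible, and \(p_1,\dots,p_N\) are polynomials of degree at most \(m\). These are the pairs obtained by combining scalar solutions \eqref{eq:scalar}.

\begin{theorem}\label{thm:rigidity}
Let \(n\ge1\), \(m\ge1\) and \(N\ge1\).

\smallskip
\noindent\textup{(i)}
If \((F,G)\) is reduced of rank \(N\) and \(T_FT_{G^*}\) is bounded, then \eqref{eq:growth} holds with \(m_N\) in place of \(m\).

\smallskip
\noindent\textup{(ii)}
Suppose that \(N=1\) or \(m<1+1/N\), and let \((F,G)\) be reduced of rank \(N\). Then \(T_FT_{G^*}\) is bounded if and only if \((F,G)\) is an exponential pair. It is never compact.

\smallskip
\noindent\textup{(iii)}
Suppose that \(N\ge2\) and \(m\ge1+1/N\). Then there is a reduced pair of rows, of rank \(N\), which is not exponential and for which \(T_FT_{G^*}\) is bounded. If \(n=1\), this product is compact.
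\end{theorem}

For the Gaussian weight, rigidity therefore holds in every rank. For each \(m>1\) it fails in all sufficiently large ranks, although Sarason's condition still characterizes boundedness. The examples in (iii) come from Airy-type equations. For \(m\ge2\), Example~\ref{ex:erf} gives a compact sum of two products built from the error function.

Our contributions can be summarized as follows.
\begin{enumerate}
\item We characterize the bounded and the compact Toeplitz products with matrix symbols on \(\Fm\), in every dimension, and we prove that Sarason's condition is the right criterion. For scalar symbols, the boundedness criterion was known for \(m=1\) \cite{CPZ,Isralowitz} and for \(n=1\) \cite{BYZ}.
\item We determine all weights and ranks for which boundedness forces exponential symbols.
\item On the Gaussian Fock space we list all bounded finite sums of Toeplitz products with entire symbols, and we solve Sarason's problem on the quaternionic Fock space.
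\end{enumerate}

Section~\ref{sec:prelim} contains the kernel estimates and the definition of the product. The three theorems are proved in Section~\ref{sec:main}, and the applications are given in Section~\ref{sec:app}.

We write \(A\lesssim B\) when \(A\le CB\) for a constant \(C\) that does not depend on the points under consideration, and \(A\approx B\) when \(A\lesssim B\lesssim A\). Constants may depend on \(n\), \(m\) and the symbols.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fock spaces and kernel estimates}

The monomials form an orthogonal basis of \(\Fm\). Computing their norms in polar coordinates gives the reproducing kernel
\[
K(z,w)=K_w(z)=\frac{m}{\pi^n}E^{(n-1)}(\langle z,w\rangle),
\qquad
E(t):=\sum_{j=0}^\infty\frac{t^j}{\Gamma((j+1)/m)};
\]
see \cite{BEY,CFP}. We use the classical asymptotics of the Mittag-Leffler function \cite[Theorems~1.3 and~1.4]{Podlubny}. As \(|t|\to\infty\),
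\begin{equation}\label{eq:ML}
E(t)=
\begin{cases}
mt^{m-1}\e^{t^m}+O(|t|^{-1}),&|\arg t|\le\frac{3\pi}{4m},\\[2pt]
O(|t|^{-1}),&\frac{3\pi}{4m}\le|\arg t|\le\pi .
\end{cases}
\end{equation}
Set
\[
\widehat K(z,w):=K(z,w)\,\e^{-(|z|^{2m}+|w|^{2m})/2},
\qquad
\rho(z):=(1+|z|)^{1-m},
\]
and
\[
R(z,w):=1+|z|+|w|,\qquad D(z,w):=|z-w|\,R(z,w)^{m-1}.
\]
Then \(\rho\le1\), \(D(z,w)\ge|z-w|/\rho(z)\), and \(\rho(w)\approx\rho(z)\) for \(|z-w|\le1\). Moreover,
\begin{equation}\label{eq:triangle}
D(\zeta,\eta)\le2^m\max\{D(z,\zeta),D(z,\eta)\}.
\end{equation}
Indeed, if \(|z-\zeta|\ge|z-\eta|\), then \(|\zeta-\eta|\le2|z-\zeta|\) and \(R(\zeta,\eta)\le2R(z,\zeta)\).

Estimates of the following kind are well known \cite{BEY,CFP}. We derive the form that we need.

\begin{lemma}\label{lem:kernel}
There are \(c>0\) and \(\delta\in(0,1]\) such that
\begin{equation}\label{eq:upper}
|\widehat K(z,w)|\lesssim\rho(z)^{-2n}\e^{-cD(z,w)^2},\qquad z,w\in\C^n,
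\end{equation}
and
\begin{equation}\label{eq:lower}
|\widehat K(z,w)|\approx\rho(z)^{-2n},\qquad |z-w|\le\delta\rho(z).
\end{equation}
\end{lemma}

\begin{proof}
Cauchy's estimates on disks of radius one, applied to the remainder in \eqref{eq:ML}, give
\begin{equation}\label{eq:ML-derivative}
E^{(n-1)}(t)=m^nt^{n(m-1)}\e^{t^m}\bigl(1+O(|t|^{-m})\bigr)+O(1),
\qquad|\arg t|\le\tfrac{5\pi}{8m},\quad |t|\to\infty .
\end{equation}
The function \(E\) is bounded for \(|\arg t|\ge9\pi/(16m)\), so \(E^{(n-1)}\) is bounded for \(|\arg t|\ge5\pi/(8m)\). Hence
\[
|E^{(n-1)}(t)|\lesssim(1+|t|)^{n(m-1)}\e^{h(t)},
\]
where \(h(t)=\operatorname{Re}t^m\) for \(|\arg t|\le\pi/(2m)\), and \(h(t)=0\) otherwise.

Put \(t=\langle z,w\rangle\) and \(s=(|z|^2+|w|^2)/2\). We claim that
\[
\tfrac12\bigl(|z|^{2m}+|w|^{2m}\bigr)-h(t)\ge\tfrac14s^{m-1}|z-w|^2 .
\]
By homogeneity we may take \(s=1\). Then \(|t|\le1\) and \(|z-w|^2=2(1-\operatorname{Re}t)\le4\). By convexity, the left side is at least \(1-h(t)\). If \(|\arg t|\le\pi/(2m)\), then \(h(t)\le\operatorname{Re}t\), and otherwise \(h(t)=0\). The claim follows in both cases.

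Since \(s\approx R^2\) outside a compact set, we obtain \(|\widehat K|\lesssim R^{2n(m-1)}\e^{-2cD^2}\) for some \(c>0\). Together with \(R\le(2+D)(1+|z|)\), this proves \eqref{eq:upper}.

Now let \(|z|\) be large and \(|w-z|\le\rho(z)\). Then \(t=|z|^2(1+x)\), where \(x=\langle z,w-z\rangle/|z|^2=O(|z|^{-m})\), and \(|w|^2=|z|^2\bigl(1+2\operatorname{Re}x+O(|z|^{-2m})\bigr)\). Taylor's formula gives
\[
\operatorname{Re}t^m=\tfrac12\bigl(|z|^{2m}+|w|^{2m}\bigr)+O(1),
\]
and \eqref{eq:lower} follows from \eqref{eq:ML-derivative}. For \(z\) in a compact set, \eqref{eq:lower} holds with a small \(\delta\), because \(K\) is continuous and \(K(z,z)>0\).
\end{proof}

In particular, \(K(z,z)\) grows faster than any polynomial. Since polynomials are dense, \(k_z=K_z/K(z,z)^{1/2}\) tends weakly to zero as \(|z|\to\infty\). We also have
\begin{equation}\label{eq:density}
|k_z(\zeta)|^2\dd\mu(\zeta)=\frac{|\widehat K(z,\zeta)|^2}{\widehat K(z,z)}\dd v(\zeta)
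\approx\rho(z)^{2n}|\widehat K(z,\zeta)|^2\dd v(\zeta).
\end{equation}

\subsection{Toeplitz products and reduced pairs}

For a scalar or matrix symbol \(\varphi\), set
\[
(T_\varphi h)(z):=\int_{\C^n}K(z,\zeta)\varphi(\zeta)h(\zeta)\dd\mu(\zeta)
\]
whenever the integral converges absolutely. For fixed \(z\) and \(w\), the function \(|K_zK_w|\) is \(O(\e^{C|\zeta|^m})\), so it belongs to \(L^2(\mu)\). The identities
\begin{equation}\label{eq:on-kernels}
T_fK_w=fK_w,\qquad T_{\overline f}K_w=\overline{f(w)}K_w
\end{equation}
hold for polynomials \(f\), and therefore extend by continuity to all \(f\in\Fm\). It follows that
\begin{equation}\label{eq:product}
\bigl(T_FT_{G^*}(K_wx)\bigr)(z)=K(z,w)\Psi(z,w)x,\qquad x\in\C^{d'} .
\end{equation}

\begin{definition}
The product \(T_FT_{G^*}\) is \emph{bounded}, respectively \emph{compact}, if some bounded, respectively compact, operator \(T:\Fm\otimes\C^{d'}\to\Fm\otimes\C^d\) agrees with \eqref{eq:product} on all the functions \(K_wx\).
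\end{definition}

Such an operator is unique, and it satisfies
\begin{equation}\label{eq:wick}
\langle T(K_wx),K_zy\rangle=K(z,w)\langle\Psi(z,w)x,y\rangle .
\end{equation}

\begin{lemma}\label{lem:reduced}
If \(\Psi\not\equiv0\), then \(\Psi\) is given by a reduced pair with entries in \(\Fm\). Two reduced pairs \((F,G)\) and \((F_0,G_0)\) with the same \(\Psi\) have the same rank, and \(F=F_0S\), \(G=G_0(S^*)^{-1}\) for a constant invertible matrix \(S\).
\end{lemma}

\begin{proof}
Replacing \((F,G)\) by \((FS,G(S^*)^{-1})\) does not change \(\Psi\). If the columns of one symbol are dependent, we can make its last column zero in this way and then delete the last column of both symbols. After finitely many steps the pair is reduced.

For a reduced pair, the vectors \(G(w)^*x\) span \(\C^N\). Hence the columns of \(F\) form a basis of the span of the functions \(\Psi(\cdot,w)x\). The same is true of \(F_0\), so \(F=F_0S\) with \(S\) invertible. Then \(F_0(z)\bigl(SG(w)^*-G_0(w)^*\bigr)=0\) for all \(z,w\), which gives the formula for \(G\).
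\end{proof}

\section{Toeplitz Products with Matrix Symbols}\label{sec:main}

In Subsections~\ref{subsec:local}--\ref{subsec:proofs}, \((F,G)\) denotes a reduced pair of rank \(N\). We first show that boundedness and Sarason's condition each control \(\Psi\) near the diagonal. From this local information we deduce the growth of the symbols, and the growth in turn controls \(\Psi\) away from the diagonal.

\subsection{Estimates near the diagonal}\label{subsec:local}

Write \(B(z,r)\) for the Euclidean ball in \(\C^n\). Choose \(\delta_0\in(0,\delta/2)\) so small that \(|\zeta-\eta|\le\delta\rho(\zeta)\) for all \(z\) and all \(\zeta,\eta\in B(z,\delta_0\rho(z))\). Define
\[
\Omega(z):=\sup\bigl\{\|\Psi(\zeta,\eta)\|:\ \zeta,\eta\in B(z,\delta_0\rho(z))\bigr\}.
\]
This function is bounded on compact sets.

\begin{lemma}\label{lem:local}
We have \(\Omega(z)^2\lesssim\mathcal S_{F,G}(z)\). If \(T_FT_{G^*}\) is bounded, then \(\Omega\) is bounded.
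\end{lemma}

\begin{proof}
By \eqref{eq:lower} and \eqref{eq:density},
\[
\mathcal S_{F,G}(z)\gtrsim\rho(z)^{-4n}\int_{B(z,\delta\rho(z))}\int_{B(z,\delta\rho(z))}\|\Psi(\zeta,\eta)\|^2\dd v(\zeta)\dd v(\eta).
\]
The submean inequality in each variable gives the first assertion. If the product extends to a bounded operator \(T\), then \eqref{eq:wick} and \eqref{eq:lower} give, for \(|\zeta-\eta|\le\delta\rho(\zeta)\),
\[
\|\Psi(\zeta,\eta)\|\lesssim\|T\|\,\frac{\widehat K(\zeta,\zeta)^{1/2}\widehat K(\eta,\eta)^{1/2}}{|\widehat K(\zeta,\eta)|}\lesssim\|T\| .
\qedhere
\]
\end{proof}

If \(\Omega\) is bounded, Cauchy's estimates show that, for all multi-indices \(\alpha,\beta\),
\begin{equation}\label{eq:jets}
\bigl\|\partial^\alpha F(z)\,\bigl(\partial^\beta G(z)\bigr)^*\bigr\|
\le C_{\alpha,\beta}(1+|z|)^{(m-1)(|\alpha|+|\beta|)} .
\end{equation}

\subsection{Wronskians and the growth of the symbols}\label{subsec:wronskians}

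Let \(F_i\) denote the \(i\)-th row of \(F\). For a list
\[
\ba=\bigl((i_1,\alpha_1),\dots,(i_N,\alpha_N)\bigr)
\]
of row indices and multi-indices, put \(|\ba|:=|\alpha_1|+\dots+|\alpha_N|\). Let \(Y_\ba\) be the \(N\times N\) matrix whose \(j\)-th row is \(\partial^{\alpha_j}F_{i_j}\). Define matrices \(Z_\bb\) from \(G\) in the same way.

The row vectors \(\partial^\alpha F_i(0)\) span \(\C^N\), since a vector \(x\) annihilated by all of them satisfies \(Fx\equiv0\). Thus \(\det Y_\ba\not\equiv0\) for some \(\ba\). The same holds for \(G\), and we fix \(\bb\) with \(\det Z_\bb\not\equiv0\). Set
\[
P_\ba:=\det Y_\ba\cdot\det Z_\bb .
\]
Determinants of mixed derivatives are a classical tool for kernels of finite rank; see \cite{RS}. Here they take the place of the scalar product \(fg\).

\begin{lemma}\label{lem:wronskian}
If \eqref{eq:jets} holds, then every \(P_\ba\) is a polynomial, and
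\[
\deg P_\ba\le(m-1)(|\ba|+|\bb|).
\]
\end{lemma}

\begin{proof}
The function \(P_\ba\) is entire, and \(|P_\ba|=|\det(Y_\ba Z_\bb^*)|\). By \eqref{eq:jets}, each term in the expansion of this determinant is \(O\bigl((1+|z|)^{(m-1)(|\ba|+|\bb|)}\bigr)\). The assertion follows from Liouville's theorem.
\end{proof}

Suppose that \(P_\ba\not\equiv0\). Let \(\ba[k;i,\alpha]\) be the list obtained from \(\ba\) by replacing its \(k\)-th member with \((i,\alpha)\). By Cramer's rule,
\begin{equation}\label{eq:cramer}
\partial^\alpha F_i=\sum_{k=1}^N\frac{P_{\ba[k;i,\alpha]}}{P_\ba}\,\partial^{\alpha_k}F_{i_k}.
\end{equation}
In particular, with \(\epsilon_\ell\) the \(\ell\)-th unit multi-index,
\begin{equation}\label{eq:system}
\partial_\ell Y_\ba=A_\ell Y_\ba,
\qquad
(A_\ell)_{jk}=\frac{P_{\ba[k;i_j,\alpha_j+\epsilon_\ell]}}{P_\ba},
\qquad1\le\ell\le n .
\end{equation}
The degree of a rational function is the degree of its numerator minus that of its denominator, and \(\deg0=-\infty\). The following argument is modeled on the description of the rank of an irregular singular point by the growth of iterated derivatives; compare \cite[Section~11]{Katz}.

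\begin{proposition}\label{prop:growth}
If \(\Omega\) is bounded, then
\[
\|F(z)\|+\|G(z)\|\le C\exp\bigl(C|z|^{m_N}\bigr),\qquad z\in\C^n .
\]
\end{proposition}

\begin{proof}
By symmetry it suffices to treat \(F\). Put \(\sigma=m-1\) and \(\kappa=m_N-1\ge0\). Choose \(\varepsilon>0\) so that the interval \((\sigma,\sigma+\varepsilon)\) contains no fraction with denominator at most \(N\).

\smallskip
\noindent\emph{Choice of the Wronskian.}
By Lemma~\ref{lem:wronskian}, the number
\[
s:=\sup_\ba\bigl(\deg P_\ba-\sigma|\ba|\bigr)
\]
is finite. Fix \(\ba\) with \(\deg P_\ba-\sigma|\ba|>s-\varepsilon\). Then, for every list \(\ba'\),
\[
\deg(P_{\ba'}/P_\ba)<\sigma(|\ba'|-|\ba|)+\varepsilon .
\]
For the system \eqref{eq:system}, the numbers \(\nu_{jk}:=\max_\ell\deg(A_\ell)_{jk}\) therefore satisfy
\begin{equation}\label{eq:degrees}
\nu_{jk}\in\mathbb Z\cup\{-\infty\},
\qquad
\nu_{jk}<\sigma+\varepsilon+\sigma(|\alpha_j|-|\alpha_k|).
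\end{equation}

\smallskip
\noindent\emph{Balancing the degrees.}
Consider the directed graph on \(\{1,\dots,N\}\) that has an edge \(j\to k\) whenever \(\nu_{jk}>-\infty\). Loops are allowed. When \eqref{eq:degrees} is summed along a cycle, the last terms cancel. The mean of \(\nu\) along a simple cycle is thus a fraction with denominator at most \(N\) that is smaller than \(\sigma+\varepsilon\). By the choice of \(\varepsilon\), this mean is at most \(\kappa\).

Give the edge \(j\to k\) the weight \(\nu_{jk}-\kappa\). Every cycle then has nonpositive weight. Let \(t_j\) be the largest weight of a path starting at \(j\), the empty path included. This number is finite, and placing the edge \(j\to k\) in front of a path starting at \(k\) shows that
\begin{equation}\label{eq:balanced}
\nu_{jk}+t_k-t_j\le\kappa .
\end{equation}

\smallskip
\noindent\emph{Growth along rays.}
Let \(P^{\mathrm{top}}\) be the homogeneous part of highest degree of \(P_\ba\), and put
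\[
\Xi:=\Bigl\{\xi\in\C^n:\ |\xi|=1,\ |P^{\mathrm{top}}(\xi)|\ge\tfrac12\max_{|\eta|=1}|P^{\mathrm{top}}(\eta)|\Bigr\}.
\]
There is \(r_0\ge1\) such that \(|P_\ba(r\xi)|\approx r^{\deg P_\ba}\) for \(r\ge r_0\) and \(\xi\in\Xi\). For such \(r\) and \(\xi\), the matrix
\[
X(r):=\diag(r^{-t_1},\dots,r^{-t_N})\,Y_\ba(r\xi)
\]
satisfies \(X'=MX\), where
\[
M_{jk}(r)=r^{t_k-t_j}\sum_{\ell=1}^n\xi_\ell(A_\ell)_{jk}(r\xi)-\frac{t_j}{r}\,\delta_{jk}
\]
and \(\delta_{jk}\) is the Kronecker symbol. By \eqref{eq:balanced}, \(\|M(r)\|\lesssim r^\kappa\), uniformly in \(\xi\). Gronwall's inequality gives \(\|X(r)\|\le C\exp(Cr^{m_N})\). The coefficients in \eqref{eq:cramer} with \(\alpha=0\) grow at most polynomially on these rays. After enlarging \(C\), we obtain
\begin{equation}\label{eq:rays}
\|F(r\xi)\|\le C\exp(Cr^{m_N}),\qquad r\ge0,\quad\xi\in\Xi .
\end{equation}

\smallskip
\noindent\emph{Passage to all directions.}
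Let \(F=\sum_kH_k\) be the expansion into homogeneous polynomials. The set \(\Xi\) is invariant under multiplication by unimodular scalars. Hence \eqref{eq:rays} and Cauchy's estimates give, for every \(r>0\),
\[
\|H_k\|\le Cr^{-k}\exp(Cr^{m_N})\quad\text{on }\{t\xi:\ 0\le t\le1,\ \xi\in\Xi\}.
\]
This set contains a ball \(B(z_0,r_1)\). The maximum principle on complex lines through \(z_0\) shows that a polynomial of degree \(k\) which is bounded by \(1\) on that ball is bounded by \((2/r_1)^k\) on the unit ball. Therefore
\[
\|H_k(z)\|\le C\Bigl(\frac{2|z|}{r_1r}\Bigr)^k\exp(Cr^{m_N}).
\]
For \(z\ne0\), take \(r=4|z|/r_1\) and sum over \(k\).
\end{proof}

\subsection{Estimates away from the diagonal}\label{subsec:far}

The next lemma is an inequality of Bernstein type.

\begin{lemma}\label{lem:bernstein}
Suppose that \eqref{eq:growth} holds and that \(\Psi(z,z)\) is bounded. Then there is \(L>0\) such that
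\[
\|\Psi(z,w)\|\lesssim\e^{LD(z,w)},\qquad z,w\in\C^n .
\]
\end{lemma}

\begin{proof}
We may assume that \(\|\Psi(z,z)\|\le1\) for all \(z\). Fix \(z\ne w\), and put
\[
z_0=\frac{z+w}2,\qquad\xi=\frac{z-w}{|z-w|},\qquad y=\frac{|z-w|}2,\qquad R=R(z,w).
\]
Let \(h(\tau)\) be any entry of \(\Psi(z_0-i\tau\xi,\,z_0-i\overline\tau\xi)\). The function \(h\) is entire, \(|h|\le1\) on the real axis, and \(h(iy)\) is the corresponding entry of \(\Psi(z,w)\). By \eqref{eq:growth}, \(\log|h|\le C'R^m\) for \(|\tau|\le R\).

We have \(y<R\). In the upper half of the disk \(|\tau|<R\), the circular arc has harmonic measure \(\frac4\pi\arctan(y/R)\le\frac{4y}{\pi R}\) at \(iy\). The two-constants theorem gives
\[
\log|h(iy)|\le\frac{4C'}{\pi}\,yR^{m-1}=\frac{2C'}{\pi}D(z,w).
\qedhere
\]
\end{proof}

Define
\[
\mathcal I(z):=\int_{\C^n}|\widehat K(z,w)|\,\|\Psi(z,w)\|\dd v(w),
\qquad
\mathcal J(w):=\int_{\C^n}|\widehat K(z,w)|\,\|\Psi(z,w)\|\dd v(z).
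\]

\begin{proposition}\label{prop:schur}
Under the hypotheses of Lemma~\ref{lem:bernstein}, the functions \(\mathcal I\), \(\mathcal J\) and \(\mathcal S_{F,G}\) are bounded. If also \(\Psi(z,z)\to0\) as \(|z|\to\infty\), then \(\mathcal I(z)\to0\) and \(\mathcal S_{F,G}(z)\to0\).
\end{proposition}

\begin{proof}
By \eqref{eq:upper} and Lemma~\ref{lem:bernstein},
\begin{equation}\label{eq:majorant}
|\widehat K(z,w)|\,\|\Psi(z,w)\|\lesssim\rho(z)^{-2n}\exp\Bigl(-\frac{c\,|z-w|^2}{2\rho(z)^2}\Bigr).
\end{equation}
Since \(|\widehat K|\) and \(D\) are symmetric, the same bound holds with \(\rho(w)\) in place of \(\rho(z)\). Thus \(\mathcal I\) and \(\mathcal J\) are bounded.

In \eqref{eq:S}, substitute \(\zeta=z+\rho(z)u\) and \(\eta=z+\rho(z)u'\), and write \(\Psi_z(u,u'):=\Psi(\zeta,\eta)\). By \eqref{eq:upper} and \eqref{eq:density},
\begin{equation}\label{eq:S-scaled}
\mathcal S_{F,G}(z)\lesssim\int_{\C^n}\int_{\C^n}\|\Psi_z(u,u')\|^2\,\e^{-2cD(z,\zeta)^2-2cD(z,\eta)^2}\dd v(u)\dd v(u').
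\end{equation}
By Lemma~\ref{lem:bernstein} and \eqref{eq:triangle}, the integrand is \(\lesssim\e^{-c|u|^2-c|u'|^2}\), uniformly in \(z\). Hence \(\mathcal S_{F,G}\) is bounded.

For \(u,u'\) in a bounded set, \(D(\zeta,\eta)\) is bounded uniformly in \(z\). So the functions \(\Psi_z\), which are holomorphic in \((u,\overline{u'})\), form a normal family. Suppose that \(\Psi(z,z)\to0\). Then every limit of \(\Psi_z\) as \(|z|\to\infty\) vanishes for \(u=u'\), and hence vanishes identically. Thus \(\Psi_z\to0\) locally uniformly. Dominated convergence in \eqref{eq:S-scaled} gives \(\mathcal S_{F,G}(z)\to0\). The same argument, with the substitution \(w=z+\rho(z)u'\) and the bounds \eqref{eq:upper} and \eqref{eq:majorant}, gives \(\mathcal I(z)\to0\).
\end{proof}

\subsection{Proofs of the main theorems}\label{subsec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
\emph{Necessity of \textup{(iii)}.}
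By Lemma~\ref{lem:local}, each of (i) and (ii) implies that \(\Omega\) is bounded. Then \(\Psi(z,z)\) is bounded, and Proposition~\ref{prop:growth} gives \eqref{eq:growth}.

\smallskip
\noindent\emph{Sufficiency.}
Assume (iii). Proposition~\ref{prop:schur} gives (ii). For \(h\in L^2(\mu)\otimes\C^{d'}\), define
\[
(Th)(z):=F(z)\int_{\C^n}K(z,\zeta)G(\zeta)^*h(\zeta)\dd\mu(\zeta).
\]
By \eqref{eq:growth}, the integral converges locally uniformly in \(z\), so \(Th\) is entire. Multiplication by \(\e^{-|z|^{2m}/2}\) is unitary from \(L^2(\mu)\) onto \(L^2(v)\), and it transforms \(T\) into the integral operator with kernel \(\widehat K\Psi\). By Schur's test,
\[
\|T\|^2\le\sup\mathcal I\cdot\sup\mathcal J<\infty .
\]
Finally, \eqref{eq:on-kernels} shows that \(T\) agrees with \eqref{eq:product} on the functions \(K_wx\). This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
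\emph{Necessity of \textup{(iii)}.}
If the product extends to a compact operator \(T\), then \eqref{eq:growth} holds by Theorem~\ref{thm:bounded}. Since \(k_z\to0\) weakly, \eqref{eq:wick} gives
\[
\langle\Psi(z,z)x,y\rangle=\langle T(k_zx),k_zy\rangle\longrightarrow0 .
\]
If (ii) holds, then \(\Omega(z)\to0\) by Lemma~\ref{lem:local}. In particular \(\Psi(z,z)\to0\) and \(\Omega\) is bounded, so Proposition~\ref{prop:growth} gives \eqref{eq:growth}.

\smallskip
\noindent\emph{Sufficiency.}
Assume (iii). Proposition~\ref{prop:schur} gives (ii). Let \(T\) be the operator in the preceding proof, and let \(\chi_r\) be the indicator function of \(B(0,r)\). By \eqref{eq:majorant}, \(\chi_rT\) is a Hilbert--Schmidt operator between the \(L^2\) spaces. By Schur's test,
\[
\|(1-\chi_r)T\|^2\le\sup_{|z|\ge r}\mathcal I(z)\cdot\sup\mathcal J\longrightarrow0\qquad(r\to\infty).
\]
Hence \(T\) is compact.
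\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}\textup{(i)} and \textup{(ii)}]
Part (i) follows from Lemma~\ref{lem:local} and Proposition~\ref{prop:growth}.

For an exponential pair, \(FG^*=U\Lambda(\Lambda^*)^{-1}V^*\), and \(\Lambda(\Lambda^*)^{-1}\) is unitary. So the product is bounded by Theorem~\ref{thm:bounded}. Conversely, assume that the product is bounded.

\smallskip
\noindent\emph{The case \(N=1\).}
This is the usual scalar argument. Each product \(F_iG_l\) is a bounded entire function, and hence a constant. At least one of these constants is nonzero. It follows that \(F=U\e^p\) and \(G=V\e^{-p}\), with nonzero constant columns \(U,V\) and an entire function \(p\). By \eqref{eq:growth}, \(p\) is a polynomial of degree at most \(m\). Since \(\|FG^*\|\) is a nonzero constant, the product is not compact.

\smallskip
\noindent\emph{The case \(m<1+1/N\).}
Here \(m_N=1\), so \(F\) and \(G\) are of exponential type by (i). Lemma~\ref{lem:bernstein}, applied with \(m=1\), shows that \(\Psi(z,w)\) is bounded for \(|z-w|\le2\). Hence \eqref{eq:jets} holds with \(m=1\), and all the \(P_\ba\) are constant by Lemma~\ref{lem:wronskian}.

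Choose \(\ba\) with \(P_\ba\ne0\). The matrices \(A_\ell\) in \eqref{eq:system} are constant. They commute, because \(Y_\ba\) is invertible and \(\partial_k\partial_\ell Y_\ba=\partial_\ell\partial_kY_\ba\). Thus
\[
Y_\ba(z)=\exp(z_1A_1+\dots+z_nA_n)\,Y_\ba(0),
\]
and by \eqref{eq:cramer} the entries of \(F\) are exponential polynomials. The same holds for \(G\). We may therefore write \(\Psi\) as a finite sum
\[
\Psi(z,w)=\sum_{\lambda,\lambda'\in\C^n}Q_{\lambda,\lambda'}(z,\overline w)\,\e^{\langle z,\lambda\rangle+\langle\lambda',w\rangle}
\]
with matrix polynomials \(Q_{\lambda,\lambda'}\).

Consider \(\Psi(z,z)\) as a function on \(\mathbb R^{2n}\). Its translates span a finite-dimensional space of bounded functions, and this space is invariant under differentiation. It is the direct sum of the joint generalized eigenspaces of the partial derivatives, so it contains each term of the sum with \(w=z\). Applying derivatives to a nonzero term, we see that its exponential factor is bounded. This forces \(\lambda'=-\lambda\), and then \(Q_{\lambda,\lambda'}\) must be constant. Consequently,
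\begin{equation}\label{eq:waves}
\Psi(z,w)=\sum_\lambda C_\lambda\,\e^{\langle z,\lambda\rangle-\langle\lambda,w\rangle}
\end{equation}
with finitely many nonzero constant matrices \(C_\lambda\).

Write \(C_\lambda=U_\lambda V_\lambda^*\), where each of \(U_\lambda\) and \(V_\lambda\) has independent columns. The blocks \(U_\lambda\e^{\langle z,\lambda\rangle}\) and \(V_\lambda\e^{-\langle z,\lambda\rangle}\) form a reduced pair with the same \(\Psi\). Lemma~\ref{lem:reduced} now gives \eqref{eq:exponential}, with linear \(p_j\). Finally, \(\Psi(z,z)\) is a nonzero trigonometric polynomial, so it does not tend to zero at infinity. Hence the product is not compact.
\end{proof}

\subsection{Exponential pairs do not exhaust the bounded products}

Our examples are oscillatory integrals over the plane. The splitting of such integrals into finite sums of holomorphic times antiholomorphic solutions of differential equations is known; see \cite{Witten} for the Airy integral, and \cite{Sabbah} for the related Hermitian duality of irregular connections. We prove what we need directly.

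\begin{proposition}\label{prop:airy}
Let \(N\ge2\). There are entire functions \(f_1,\dots,f_N,g_1,\dots,g_N\) on \(\C\), each bounded by \(C\exp(C|z|^{1+1/N})\), such that
\[
b:=\sum_{j=1}^Nf_j\overline{g_j}\not\equiv0,
\qquad
|b(z)|\lesssim(1+|z|)^{1/N-1}.
\]
\end{proposition}

\begin{proof}
The function
\[
\varphi(t):=\exp\Bigl(\frac{\overline t^{\,N+1}-t^{N+1}}{N+1}\Bigr),\qquad t\in\C,
\]
has modulus one. Let \(b\) be its Fourier transform,
\[
b(z):=\int_\C\e^{zt-\overline{zt}}\varphi(t)\dd v(t),
\]
taken in the sense of tempered distributions. Then \(b\ne0\).

\smallskip
\noindent\emph{Splitting and growth.}
From \(\partial\varphi=-t^N\varphi\) and \(\overline\partial\varphi=\overline t^{\,N}\varphi\) we obtain
\[
\partial^Nb=zb,\qquad\overline\partial^{\,N}b=(-1)^N\overline z\,b .
\]
Let \(A\) and \(A'\) be the companion matrices of the equations \(y^{(N)}=zy\) and \(y^{(N)}=(-1)^Nzy\), and let \(Y\) and \(Z\) be entire fundamental matrices of the corresponding systems. The matrix \(\mathcal B=(\partial^j\overline\partial^{\,k}b)_{0\le j,k<N}\) satisfies \(\partial\mathcal B=A\mathcal B\) and \(\overline\partial\mathcal B=\mathcal B(A')^*\). Hence both derivatives of \(Y^{-1}\mathcal B(Z^*)^{-1}\) vanish, and this matrix is constant. Reading off the upper left entry of \(\mathcal B\), we find that \(b=\sum_{j=1}^Nf_j\overline{g_j}\), where the \(f_j\) solve the first equation and the \(g_j\) solve the second.

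If \(y\) solves either equation and \(|\xi|=1\), then the vector \(X(r)=\bigl(r^{-j/N}y^{(j)}(r\xi)\bigr)_{0\le j<N}\) satisfies \(|X'(r)|\lesssim r^{1/N}|X(r)|\) for \(r\ge1\). Gronwall's inequality gives the asserted growth.

\smallskip
\noindent\emph{Decay.}
Let \(\chi\) be a smooth function supported in \(|s|\le3\) and equal to one for \(|s|\le2\). Let \(b_R\) be the Fourier transform of \(\chi(t/R)\varphi(t)\). Then \(b_R\to b\) as distributions when \(R\to\infty\), and \(b\) is continuous. It therefore suffices to show that \(|b_R(z)|\lesssim|z|^{1/N-1}\), uniformly for \(|z|\ge1\) and \(R':=R|z|^{-1/N}\ge2\).

Put \(\omega=z/|z|\) and \(\tau=|z|^{1+1/N}\). The substitution \(t=|z|^{1/N}s\) gives
\[
b_R(z)=|z|^{2/N}\int_\C\e^{i\tau\theta(s)}\chi(s/R')\dd v(s),
\qquad
\theta(s):=2\operatorname{Im}\Bigl(\omega s-\frac{s^{N+1}}{N+1}\Bigr).
\]
Write \(\chi(s/R')=\chi(s)+\chi_1(s)\). The critical points of \(\theta\) are the roots of \(s^N=\omega\), and the Hessian determinant at each of them is \(-4N^2\). By the method of stationary phase \cite[Section~7.7]{Hormander}, the integral with amplitude \(\chi\) is \(O(\tau^{-1})\), uniformly in \(\omega\).

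The function \(\chi_1\) has compact support in \(|s|\ge2\), and \(|\chi_1|+|s\,\partial\chi_1|\lesssim1\) uniformly in \(R'\). Since \(\partial\e^{i\tau\theta}=\tau(\omega-s^N)\e^{i\tau\theta}\), one integration by parts bounds the integral with amplitude \(\chi_1\) by
\[
\frac1\tau\int_\C\Bigl|\partial\Bigl(\frac{\chi_1(s)}{\omega-s^N}\Bigr)\Bigr|\dd v(s)
\lesssim\frac1\tau\int_{|s|\ge2}|s|^{-N-1}\dd v(s)\lesssim\frac1\tau .
\]
Thus \(|b_R(z)|\lesssim|z|^{2/N}\tau^{-1}=|z|^{1/N-1}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}\textup{(iii)}]
First let \(n=1\). Apply the reduction in Lemma~\ref{lem:reduced} to the rows \((f_j)\) and \((g_j)\) of Proposition~\ref{prop:airy}. We obtain a reduced pair \((F,G)\) of rank \(N'\le N\) with the same growth, and with \(FG^*=b\). By Theorem~\ref{thm:compact}, \(T_FT_{G^*}\) is compact for every \(m\ge1+1/N\). If \(N'<N\), this contradicts part (ii) for \(m=1+1/N\). So the rank is \(N\).

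Suppose that the pair were exponential. Since it is reduced, each \(\e^{p_j}\) would be a linear combination of the entries of \(F\), and so would have order less than two. All the \(p_j\) would then be affine, and \(b\) would be a nonzero trigonometric polynomial. This is impossible, because \(b\) tends to zero at infinity.

For \(n\ge2\), regard \(F\) and \(G\) as functions of \(z_1\). The product is bounded by Theorem~\ref{thm:bounded}, and restriction to the \(z_1\)-axis shows that the pair is not exponential.
\end{proof}

\begin{example}\label{ex:erf}
Let \(n=1\), \(m\ge2\), and \(\Theta(z):=\int_0^z\e^{-t^2}\dd t\). Consider the operator
\[
T_{\e^{z^2}\Theta}-T_{\e^{z^2}}T_{\overline\Theta},
\]
which corresponds to \(F=(\e^{z^2}\Theta,\,-\e^{z^2})\) and \(G=(1,\Theta)\). Neither term has the form \eqref{eq:scalar}, so both are unbounded. For \(z=x+iy\),
\[
F(z)G(z)^*=\int_{\overline z}^{z}\e^{z^2-t^2}\dd t=i\int_{-y}^{y}\e^{s^2-y^2}\e^{2ix(y-s)}\dd s .
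\]
Taking absolute values in the integrand gives the bound \(O(1/(1+|y|))\), while integration by parts gives the bound \(2/|x|\). Hence \(FG^*\) tends to zero at infinity. By Theorem~\ref{thm:compact}, the difference of the two unbounded operators is compact, and it is not zero.
\end{example}

\section{Applications to Sums of Products and to Quaternionic Fock Spaces}\label{sec:app}

In this section \(m=1\), so that \(K(z,w)=\pi^{-n}\e^{\langle z,w\rangle}\).

\subsection{Finite Sums of Toeplitz Products}

For \(\lambda\in\C^n\), let \(W_\lambda\) be the unitary Weyl operator
\[
(W_\lambda h)(z):=\e^{\langle z,\lambda\rangle-|\lambda|^2/2}h(z-\lambda).
\]
On the reproducing kernels it acts by
\begin{equation}\label{eq:weyl}
(W_\lambda K_w)(z)=\e^{-|\lambda|^2/2}\,\e^{\langle z,\lambda\rangle-\langle\lambda,w\rangle}K(z,w).
\end{equation}

\begin{corollary}
Let \(f_j,g_j\in\mathcal F_1^2\) for \(1\le j\le N\). The operator \(\sum_{j=1}^NT_{f_j}T_{\overline{g_j}}\) is bounded if and only if it is a linear combination of at most \(N\) Weyl operators. It is compact only if it is zero.
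\end{corollary}

\begin{proof}
If the sum is not zero, it is given by a reduced pair of rows of rank at most \(N\). Apply Theorem~\ref{thm:rigidity}(ii), and compare \eqref{eq:product} with \eqref{eq:weyl}.
\end{proof}

\subsection{Toeplitz Products on the Quaternionic Fock Space}

Let \(I,J\) be orthogonal imaginary units in the quaternions \(\HH\), and identify \(\C\) with \(\mathbb R+\mathbb RI\). The quaternionic Fock space \(\mathcal F^2(\HH)\) of \cite{ACSS} consists of the everywhere convergent series \(h(q)=\sum_kq^ka_k\), with \(a_k\in\HH\), such that
\[
\|h\|^2:=\int_\C|h(z)|^2\e^{-|z|^2}\dd v(z)<\infty .
\]
The product \(f\star h\) is defined by convolution of the coefficient sequences.

We use the matrix realization of this product; see \cite[Section~2.4]{LLZ} and \cite[Section~3.3]{ACS}. Write \(h=h_1+h_2J\) on \(\C\), with \(h_1,h_2\) entire, and put \(h_j^\#(z):=\overline{h_j(\overline z)}\). The map
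\[
\Phi(h):=\begin{pmatrix}h_1&h_2\\-h_2^\#&h_1^\#\end{pmatrix}=\sum_kz^k\Phi(a_k)
\]
is injective and satisfies \(\Phi(f\star h)=\Phi(f)\Phi(h)\). For a constant \(a\in\HH\), the matrix \(\Phi(a)\) is \(|a|\) times a unitary matrix.

The first column of \(\Phi\) is a real-linear isometry of \(\mathcal F^2(\HH)\) onto \(\mathcal F_1^2\otimes\C^2\). Let \(\mathcal D\) be the right \(\HH\)-linear span of the reproducing kernels at the points of \(\C\). The isometry maps \(\mathcal D\) onto the span of the functions \(K_wx\). If \(f\star\mathcal D\subset\mathcal F^2(\HH)\), define \(T_fh:=f\star h\) for \(h\in\mathcal D\). Then \(T_f\) corresponds to \(T_{\Phi(f)}\). By the reproducing property, the adjoint \(T_f^*\) is defined on \(\mathcal D\), maps \(\mathcal D\) into itself, and corresponds there to \(T_{\Phi(f)^*}\).

\begin{theorem}
Let \(f,g\in\mathcal F^2(\HH)\) be nonzero, and assume that \(f\star\mathcal D\) and \(g\star\mathcal D\) lie in \(\mathcal F^2(\HH)\). Then \(T_fT_g^*\) is bounded if and only if there are \(a,b,c\in\HH\), with \(b,c\ne0\), such that
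\[
f(q)=\sum_{k=0}^\infty q^k\,\frac{b\,a^k}{k!},
\qquad
g(q)=\sum_{k=0}^\infty q^k\,\frac{c\,(-a)^k}{k!}.
\]
In this case \(T_fT_g^*\) is \(|b||c|\,\e^{|a|^2/2}\) times a unitary operator.
\end{theorem}

\begin{proof}
Put \(F=\Phi(f)\) and \(G=\Phi(g)\). On the real axis, \(\det F=|f|^2\) and \(\det G=|g|^2\). Neither determinant vanishes identically, so \((F,G)\) is reduced of rank two.

Suppose that the product is bounded. By Theorem~\ref{thm:rigidity}(ii), \eqref{eq:exponential} holds with \(\Lambda=\e^{zL}\), where \(L\) is a constant diagonal matrix. The matrices \(U\) and \(V\) are invertible, so \(b:=f(0)\) and \(c:=g(0)\) are nonzero. We obtain
\[
F=\Phi(b)\,\e^{zA},\qquad G=\Phi(c)\,\e^{zA'},\qquad A=S^{-1}LS,\qquad A'=-(S^{-1}L^*S)^* .
\]
Differentiation at the origin gives \(A=\Phi(a)\), where \(a=b^{-1}f'(0)\). In particular, \(A\) is normal. Choose a polynomial \(p\) that agrees with complex conjugation on the spectrum of \(A\). Then
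\[
S^{-1}L^*S=S^{-1}p(L)S=p(A)=A^*,
\]
and so \(A'=-A\). This is the asserted form of \(f\) and \(g\).

Conversely, let \(f\) and \(g\) have this form. Write \(\Phi(a)=Q\diag(\overline{\lambda_1},\overline{\lambda_2})Q^*\), with \(Q\) unitary and \(|\lambda_1|=|\lambda_2|=|a|\). By \eqref{eq:product} and \eqref{eq:weyl},
\[
T_FT_{G^*}=\e^{|a|^2/2}\,\Phi(b)\,Q\,(W_{\lambda_1}\oplus W_{\lambda_2})\,Q^*\,\Phi(c)^*,
\]
which is \(|b||c|\,\e^{|a|^2/2}\) times a unitary operator.
\end{proof}

\end{document}
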